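\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\G}{\mathsf G}
\newcommand{\T}{\mathsf T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\CC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Inverting elements by real Chevalley involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a fundamental Chevalley involution of a connected reductive group $\G$ over $\R$. Han and Sun proved that $C$ carries each element of $\G(\R)$ to a $\G(\R)$-conjugate of its inverse. We give a direct proof, by minimizing a distance on the orbit of a compact group. It yields more: each element of $\G(\R)$ is inverted, and each element of its Lie algebra is negated, by some $\G(\R)$-conjugate of $C$.
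\end{abstract}

\maketitle

\section{Introduction}

Let $\G$ be a connected reductive group over a field of characteristic zero. One may ask for an involution of $\G$ that takes every rational conjugacy class to its inverse. Such an involution exists over algebraically closed fields \cite[Proposition 2.6]{l} and for many classical groups \cite[Chapter 4]{mvw}. Over $p$-adic fields it need not exist, as an example of Prasad shows \cite[Example 2]{ad}. This note concerns the real field, where it always exists.

So let $\G$ be defined over $\R$, and write $\g$ for the Lie algebra of $\G(\R)$. By a Cartan subgroup we mean a maximal torus defined over $\R$. Those of least split rank are called fundamental.

\begin{defi}
A \emph{fundamental Chevalley involution} is an involutive algebraic automorphism of $\G$, defined over $\R$, that inverts the real points of some fundamental Cartan subgroup.
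\end{defi}

Adams \cite[Theorem 1.2]{ad} showed that these involutions exist. Fix one, call it $C$, and use the same letter for its differential. The following theorem is due to Adams for semisimple $g$, and to Han and Sun \cite[Theorems 1.3 and 1.4]{hs} in general.

\begin{theorem}\label{hs}
Let $g\in\G(\R)$ and $X\in\g$. Then $C(g)$ is $\G(\R)$-conjugate to $g^{-1}$, and $C(X)$ is $\G(\R)$-conjugate to $-X$.
\end{theorem}

We will prove a stronger statement. Write $\Ad_y$ for conjugation by $y$, and put
\[
 \CC=\{\Ad_y\circ C\circ\Ad_{y^{-1}} : y\in\G(\R)\}.
\]

\begin{theorem}\label{main}
For each $g\in\G(\R)$ there is $\tau\in\CC$ with $\tau(g)=g^{-1}$. For each $X\in\g$ there is $\tau\in\CC$ with $\tau(X)=-X$.
\end{theorem}

Theorem \ref{hs} follows at once, because $\Ad_y\circ C\circ\Ad_{y^{-1}}=\Ad_{yC(y)^{-1}}\circ C$. Theorem \ref{main} also shows that each $g\in\G(\R)$ is a product of two involutions in $\G(\R)\rtimes(\mathbb Z/2)$, where the generator acts by $C$. For factorizations of this kind in classical groups, see \cite{wo, rv}.

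The proof in \cite{hs} starts from Adams's theorem on semisimple elements. It passes to unipotent elements through the conjugacy theorems of Kostant and Rao for $\mathfrak{sl}_2$-triples \cite[Theorems 9.2.3 and 9.4.6]{cm}. For a general element it introduces a second Chevalley involution, on the centralizer of the semisimple part, and compares the two by means of \cite[Lemma 3.4]{ad}. We assume none of these results, and no second involution appears. Instead, we invert one torus that accounts for both Jordan components, and then adjust the involution by a second derivative test (Lemma \ref{key}). That lemma holds for an arbitrary involution, which is why no comparison is needed. Apart from basic structure theory, the only inputs are the Jacobson--Morozov theorem and Mostow's theorem on extending Cartan involutions.

Several ideas are borrowed. Section \ref{ss} is Adams's induction by Cayley transforms \cite[Section 3]{ad}. Replacing a nilpotent element $E$ by the semisimple element $E-F$ is the device of \cite{hs}, where the proof is credited to a discussion among Adams, Sun and Vogan. Lemma \ref{key} is a relative of Rao's theorem, and a real counterpart of Antonyan's criterion \cite{an} for a complex nilpotent orbit to meet the $(-1)$-eigenspace of an involution. The setting of Section \ref{nil} is familiar from the Kostant--Sekiguchi correspondence \cite{se}, and the second variation argument is in the spirit of Frankel \cite{fr}.

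\section{Semisimple elements}\label{ss}

An $\mathfrak{sl}_2$-triple $(E,H,F)$ consists of nonzero elements with $[H,E]=2E$, $[H,F]=-2F$ and $[E,F]=H$. To such a triple we always attach
\[
 W=E-F,\qquad P=E+F,\qquad J=\tfrac12\ad W.
\]
They satisfy
\begin{equation}\label{rel}
 JP=H,\qquad JH=-P,\qquad [H,P]=2W.
\end{equation}

Recall that a Cartan subgroup with no real root is fundamental, and that the fundamental Cartan subgroups form a single $\G(\R)$-conjugacy class \cite[Propositions 6.59, 6.61 and 6.70]{kn}.

\begin{lemma}\label{torus}
Every Cartan subgroup $\T$ of $\G$ is inverted by some $\tau\in\CC$.
\end{lemma}

\begin{proof}
As $\T$ is connected, it suffices to negate its Lie algebra $\h\subset\g$. We use induction on the split rank. The fundamental case follows from the conjugacy just recalled.

Otherwise $\h$ has a real root $\alpha$. Choose an $\mathfrak{sl}_2$-triple $(E,H,F)$ in $\g$ with $E$ and $F$ in the root spaces of $\alpha$ and $-\alpha$. Then $\h=\h_0\oplus\R H$, where $\h_0=\ker\alpha$. The Cartan subalgebra $\h_0\oplus\R W$ has split rank one less than $\h$, so it is negated by some $\tau\in\CC$.

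This $\tau$ stabilizes the derived algebra $\R E+\R H+\R F$ of the centralizer of $\h_0$, and it anticommutes with $J$. Hence it stabilizes the image $\R H+\R P$ of $J$ on that algebra, and acts on this plane as a reflection. By \eqref{rel}, the group $\exp(\R W)$ rotates the plane, and it fixes $\h_0$ pointwise. So a conjugate of $\tau$ under this group negates both $H$ and $\h_0$.
\end{proof}

\section{Nilpotent elements}\label{nil}

In this section $\m$ is any real semisimple Lie algebra, $B$ is its Killing form, and $(E,H,F)$ is an $\mathfrak{sl}_2$-triple in $\m$. Let $\Int(\m)$ be the group generated by $\exp(\ad\m)$. It is the identity component of the automorphism group of $\m$.

By Mostow's theorem, every Cartan involution of a semisimple subalgebra extends to a Cartan involution of $\m$ (\cite[Theorem 6]{mo}; see also \cite[Theorem 9.4.1]{cm}). Thus $\m$ has a Cartan involution $\theta$ with
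\[
 \theta W=W,\qquad \theta P=-P,\qquad \theta H=-H.
\]
Give $\m$ the inner product $\la X,Y\ra=-B(X,\theta Y)$, and put
\[
 \fl=\{Z\in\m:\theta Z=Z,\ JZ=0\},\qquad
 V=\{Y\in\m:\theta Y=-Y,\ J^2Y=-Y\}.
\]
Let $L$ be the identity component of the group of automorphisms of $\m$ that commute with $\theta$ and fix $W$. It is a closed group of isometries, hence a compact subgroup of $\Int(\m)$, and its Lie algebra is $\ad\fl$. The space $V$ contains $P$ and $H$, and is stable under $J$ and $L$.

For $Z\in\fl$, the operators $J$ and $\ad Z$ are skew-symmetric and commute. So $S_Z=J\circ\ad Z$ is symmetric. Moreover $S_ZP=[Z,H]$, and
\begin{equation}\label{moment}
 \la S_ZY,Y\ra=B([Z,JY],Y)=B(Z,[JY,Y])\qquad (Y\in V).
\end{equation}

\begin{lemma}\label{split}
The space $V$ is the orthogonal direct sum of $[\fl,P]$ and $[\fl,H]$.
\end{lemma}

\begin{proof}
By \eqref{rel}, $[JY,Y]=2W$ for every $Y$ in the orbit $L\cdot P$. So the quadratic form \eqref{moment} is constant on this orbit. Differentiating at $P$ shows that $S_ZP=[Z,H]$ is orthogonal to $[\fl,P]$.

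By \eqref{rel} again, $\bigl(\frac12(P-iH),\,-iW,\,\frac12(P+iH)\bigr)$ is an $\mathfrak{sl}_2$-triple in $\m\otimes\C$. If $Y\in V$, then $Y-iJY$ has weight $2$ for this triple. In a finite dimensional $\mathfrak{sl}_2$-module, the raising operator maps the weight $0$ space onto the weight $2$ space. Hence
\[
 Y-iJY=[Z_1+iZ_2,\,P-iH]
\]
for some $Z_1,Z_2\in\m$ that commute with $W$. The real part of this equation is $Y=[Z_1,P]+[Z_2,H]$. Applying $\frac12(1-\theta)$ replaces each $Z_j$ by $\frac12(Z_j+\theta Z_j)\in\fl$.
\end{proof}

\begin{lemma}\label{key}
Let $\tau$ be an involutive automorphism of $\m$ with $\tau W=-W$. Then some $\Int(\m)$-conjugate of $\tau$ negates $E$.
\end{lemma}

\begin{proof}
We may conjugate $\tau$ by any element of $\Int(\m)$ that fixes $W$. Since $2E=W+P$, it is enough to arrange that $\tau P=-P$.

First we make $\tau$ commute with $\theta$, in the usual way \cite[Theorem 6.16]{kn}. The automorphism $\tau\theta$ is symmetric, so $\rho=(\tau\theta)^2$ is positive definite. Its real powers therefore lie in $\Int(\m)$ \cite[Lemma 6.15]{kn}, and they fix $W$ because $\rho$ does. From $\tau\rho\tau=\rho^{-1}$ we get $\rho^{-1/4}\tau\rho^{1/4}=\rho^{-1/2}\tau$. This involution commutes with $\theta$, since $(\rho^{-1/2}\tau\theta)^2=1$. We take it as our new $\tau$.

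Now $\tau$ is an isometry that anticommutes with $J$ and stabilizes $V$. Write $Y^+=\frac12(Y+\tau Y)$ for the orthogonal projection of $Y$ onto the fixed space of $\tau$. As $L$ is compact, after conjugating $\tau$ by an element of $L$ we may assume that
\[
 f(a)=\|(aP)^+\|^2\qquad(a\in L)
\]
attains its minimum at $a=1$. Put $D=P^+\in V$. We must show that $D=0$.

The first derivative of $f$ vanishes at $1$, which says that $D$ is orthogonal to $[\fl,P]$. By Lemma \ref{split},
\[
 D=[Z,H]=S_ZP\qquad\text{for some }Z\in\fl.
\]
Since $[J\tau P,\tau P]=-\tau[H,P]=2W$, the form \eqref{moment} takes the same value at $\tau P=2D-P$ as at $P$. Expanding this equality gives
\[
 \la S_ZD,D\ra=\la S_ZP,D\ra=\|D\|^2.
\]
Next, $J[Z,P]=D$ gives $[Z,P]=-JD$. It follows that $[Z,[Z,P]]=-S_ZD$. It also follows that $[Z,P]^+=0$, because $\tau$ fixes $D$ and anticommutes with $J$. The second derivative test in the direction $Z$ now reads
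\[
 0\le\frac12\,\frac{d^2}{dt^2}\Big|_{t=0}f(e^{t\ad Z})
 =\|[Z,P]^+\|^2+\la[Z,[Z,P]],D\ra=-\|D\|^2.
\]
Therefore $D=0$.
\end{proof}

\section{General elements}

\begin{proof}[Proof of Theorem \ref{main}]
Write the Jordan decomposition of $g\in\G(\R)$ as $g=s\exp E$, where $s\in\G(\R)$ is semisimple and $E\in\g$ is nilpotent and fixed by $\Ad_s$. Let $\mathsf Z$ be the identity component of the centralizer of $s$ in $\G$. It is a reductive group over $\R$, with Lie algebra $\z\subset\g$, say. Over $\C$, the element $s$ lies in a maximal torus of $\G$, and this torus lies in $\mathsf Z$. The maximal tori of $\mathsf Z$ are conjugate under $\mathsf Z(\C)$, which fixes $s$. So each of them is maximal in $\G$ and contains $s$.

If $E=0$, Lemma \ref{torus} finishes the proof. Otherwise $E$, being nilpotent, lies in the semisimple algebra $\m=[\z,\z]$. By the Jacobson--Morozov theorem \cite[Theorem 9.2.1]{cm}, it belongs to an $\mathfrak{sl}_2$-triple $(E,H,F)$ in $\m$. The element $W=E-F$ is semisimple, so it lies in the Lie algebra of a Cartan subgroup $\T$ of $\mathsf Z$. Lemma \ref{torus} provides $\tau\in\CC$ that inverts $\T$. In particular,
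\[
 \tau(s)=s^{-1}\qquad\text{and}\qquad\tau(W)=-W.
\]

As $s$ and $s^{-1}$ have the same centralizer, $\tau$ stabilizes $\m$. By Lemma \ref{key}, there is an element $y$ of the subgroup of $\G(\R)$ generated by $\exp\m$ such that $\tau'=\Ad_y\circ\tau\circ\Ad_{y^{-1}}\in\CC$ negates $E$. Since $y$ commutes with $s$, the involution $\tau'$ still inverts $s$. Hence
\[
 \tau'(g)=s^{-1}\exp(-E)=g^{-1}.
\]

For $X\in\g$, use the Jordan decomposition $X=s+E$, with $s\in\g$ semisimple, and define $\mathsf Z$ in the same way. Now $s$ lies in the Lie algebra of every maximal torus of $\mathsf Z$, so the involution $\tau$ above negates $s$ and again stabilizes $\m$. The element $y$ fixes $s$, and therefore $\tau'(X)=-s-E=-X$.
\end{proof}

\end{document}
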